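\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bW}{\mathbf W}
\newcommand{\oH}{\overline{\mathbf H}}
\newcommand{\oK}{\overline{\mathbf K}}
\newcommand{\E}{\mathcal E}
\newcommand{\oE}{\overline{\mathcal E}}
\newcommand{\W}{\mathcal W}
\newcommand{\sO}{\mathsf O}
\newcommand{\sR}{\mathsf R}
\newcommand{\Res}{\operatorname{Res}}
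\newcommand{\Ad}{\operatorname{Ad}}

\title[Deformed $W$-algebras and Drinfeld--Sokolov reduction]{The deformed $W$-algebras and the difference Drinfeld--Sokolov reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frenkel and Reshetikhin conjectured in 1997 that the limit $q\to1$ of the deformed $W$-algebra $\W_{q,t}(\g)$ is the difference Drinfeld--Sokolov reduction of the loop group, and that its free field realization becomes the difference Miura transformation. They verified this in types $A_\ell$ and $C_2$. We prove it for every simple Lie algebra $\g$, the step of the difference operators being $t^2$. We also treat the limit $q\to e^{\pi\mathrm i/r}$, where $r$ is the lacing number: its commutative part is freely generated by the fundamental twisted $t$-characters of the Langlands dual quantum affine algebra. The proofs rest on a Frenkel--Mukhin type algorithm whose coefficients are residues and whose consistency is checked in rank two.
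\end{abstract}
\subjclass[2020]{Primary 17B37, 17B69; Secondary 17B63, 37K30}
\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Two deformations of the $W$-algebras}
The classical $W$-algebra of a simple Lie algebra $\g$ is the Hamiltonian reduction of a space of connections by unipotent gauge transformations \cite{DS}. The Miura transformation identifies it with the joint kernel of screening operators in an algebra of free fields. These two descriptions were deformed separately.

Frenkel, Reshetikhin, Semenov-Tian-Shansky and Sevostyanov \cite{FRS,SS} replaced connections by difference connections, with gauge action
\begin{equation}\label{gauge}
L(z)\longmapsto g(pz)L(z)g(z)^{-1}.
\end{equation}
Their reduction is a Poisson algebra $\W^p(\g)$, equipped with a difference Miura transformation. Frenkel and Reshetikhin \cite{FR} deformed the screening operators and obtained the algebra $\W_{q,t}(\g)$. It becomes commutative, hence Poisson, at $q=1$. They predicted that the two constructions meet there.

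\begin{conjA}[{\cite[Conjecture 3]{FR}}]
For fixed $t$, the limit $q\to1$ of $\W_{q,t}(\g)$ is isomorphic to $\W^p(\g)$ with $p=t^2$. Under this isomorphism, the free field realization is the difference Miura transformation.
\end{conjA}

In \cite{FR} the step is printed as $p=t^r$, where $r$ is the lacing number. With the convention \eqref{gauge}, the exponent has to be $2$ in all types (Remark~\ref{step}).

For non-simply-laced $\g$ there is another limit, at $q=\epsilon:=e^{\pi\mathrm i/r}$. It contains a commutative subalgebra $\W'_t(\g)$, which \cite[Conjecture 4]{FR} relates to the Langlands dual quantum affine algebra $U_t({}^L\widehat\g)$. In the formulation of Frenkel and Hernandez \cite[Introduction]{FH}, this subalgebra should give the Grothendieck ring of finite-dimensional $U_t({}^L\widehat\g)$-modules.

\subsubsection*{Earlier work}
Conjecture A was verified in \cite{FR} for $A_\ell$ and $C_2$; see \cite{CS} for a recent study of the Poisson structures in type $A$. Later progress concerns the screening operators \emph{after} setting $q=1$. Frenkel, Hernandez and Reshetikhin \cite{FHR} related their joint kernel to a folding of the characters of a simply-laced quantum affine algebra. Francone and Leclerc \cite{FL} showed that a discrete Miura transformation computes these characters in types $ADE$. Zeitlin \cite{Z} has recently connected the Miura transformation with the folded fundamental characters, which generate the kernel without derivatives.

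The conjecture, however, is about the limit of the joint kernel, and an intersection of subspaces can jump under specialization. One must show that every classical invariant deforms. For simply-laced $\g$, deformations of the generators are given by Nekrasov's $qq$-characters \cite{N,KP1}; a non-simply-laced version is proposed in \cite{KP2}. Explicit fields were found by Bouwknegt and Pilch in rank two \cite{BP}, and by Assakaf for all the nodes of $B_\ell$ and $C_\ell$ and some nodes of the other types \cite{As}. At $q=\epsilon$, the results of \cite{FH} concern a commutative model of the fields. To our knowledge, neither limit had been determined for general $\g$.

\subsubsection*{Main results}
Throughout, $t\in\C^\times$ is not a root of unity.

\begin{thmA}[Theorem~\ref{thmDS}]
Conjecture A holds for every simple Lie algebra.
\end{thmA}

\begin{thmB}[Theorem~\ref{thmtw}]
Let $\g$ be non-simply-laced. The ring of fields of $\W'_t(\g)$ is freely generated by the fundamental twisted $t$-characters of $U_t({}^L\widehat\g)$ and their derivatives. Its subring of fields without derivatives is the complexified Grothendieck ring of the finite-dimensional modules with spectral parameters in $\epsilon^\Z t^\Z$.
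\end{thmB}

Both follow from Theorem~\ref{thmflat}: at any root of unity $q_0$, taking the limit $q\to q_0$ commutes with intersecting the kernels of the screening operators.

\subsubsection*{The method}
Our starting point is the key idea of \cite{As}. A field is grown from a dominant monomial, one $\mathfrak{sl}_2$ direction at a time, as in \cite{BP,FM}. The coefficients are residues of rational functions, and the compatibility of two directions is a question in rank two.

The algorithm of \cite{As} stops when it meets a non-generic or non-regular monomial. We continue through such monomials by summing all the residues which lie over the same power of $t$. These sums stay finite when poles collide at $q=q_0$, and this gives control of the limit. The induction from rank two is arranged as in Hernandez's construction of $q,t$-characters \cite{H1}, also used in \cite{FH}. The need for derivatives was observed in \cite{N,KP1}.

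\subsubsection*{Structure of the paper}
Section~\ref{s2} defines the fields and their limits. Section~\ref{s3} describes the kernel attached to a single node. Section~\ref{s4} contains the algorithm and the specialization theorem. Theorems A and B are proved in Sections~\ref{s5} and~\ref{s6}. Section~\ref{s7} lists what remains open.

\section{$\bH_{q,t}(\g)$, $\bW_{q,t}(\g)$ and their limits}\label{s2}

In this section we recall the definitions of \cite{FR} and prove two lemmas on fields.

Let $I=\{1,\dots,\ell\}$ index the simple roots $\alpha_i$ and the fundamental weights $\omega_i$, and let $C_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. We normalize the invariant form by $(\alpha_i,\omega_j)=r_i\delta_{ij}$, with $r_i=1$ for short and $r_i=r$ for long roots. Let $q$ be an indeterminate, $\F=\C(q)$ and $\Gamma=q^\Z t^\Z$. The \emph{level} of $q^mt^n$ is $n$. With $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, put
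\begin{align*}
C_{ij}(q,t)&=(q^{r_i}t^{-1}+q^{-r_i}t)\delta_{ij}-[2\delta_{ij}-C_{ij}]_q,\\
M(q,t)&=\operatorname{diag}([r_i]_q)\,C(q,t)^{-1}.
\end{align*}
The matrix $M(q,t)$ is symmetric.

\subsection{Fields}
The Heisenberg algebra has central invertible generators $\mathsf y_i$ and generators $y_i[n]$, $n\ne0$, with
\begin{equation}\label{heis}
[y_i[n],y_j[m]]=\tfrac1n(q^n-q^{-n})(t^n-t^{-n})M_{ij}(q^n,t^n)\,\delta_{n,-m}.
\end{equation}
Set $a_j[n]=\sum_iC_{ij}(q^n,t^n)y_i[n]$. Unless stated otherwise, exponentials and products of fields are normally ordered. Define
\begin{align*}
Y_i(z)&=\mathsf y_i\exp\Big(\sum_{n\neq0}y_i[n]z^{-n}\Big),\\
A_i(z)&=Y_i(zq^{-r_i}t)\,Y_i(zq^{r_i}t^{-1})\prod_{j\ne i}\prod_{k=1}^{-C_{ji}}Y_j(zq^{2k-1+C_{ji}})^{-1}.
\end{align*}
On the vacuum Fock space $\pi_0=\F[y_j[-n]]_{n>0}\,v_0$, the $\mathsf y_j$ act by the scalars $\kappa_j\in\Gamma$ for which the constant factor of $A_i$ is $t^2q^{-2r_i}$.

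Let $\bH=\bH_{q,t}(\g)$ be the commutative $\F$-algebra generated by the fields
$$Y^{(d)}_{i,a}=(z\partial_z)^dY_i(za),\qquad Y_{i,a}^{-1}=Y_i(za)^{-1}\qquad(i\in I,\ a\in\Gamma,\ d\ge0).$$
For $X\in\bH$, a numerical value of $q$ and a tuple $Y=(Y_j)$ of holomorphic functions, we write $X[Y]$ for the result of substituting $((x\partial_x)^dY_j)(a)$ for $Y^{(d)}_{j,a}$.

Apply $X(z)$ to $v_0$, give complex values to the $y_j[-n]$, almost all zero, and put $z=1$. The result is $X[Y]$, where $Y_j/\kappa_j$ is the exponential of an arbitrary polynomial vanishing at $0$. Such functions have arbitrary invertible jets at finitely many points of $\C^\times$. Hence the $Y^{(d)}_{i,a}$ are algebraically independent, and their monomials form a basis of $\bH$.

\begin{defi}
A monomial is \emph{$i$-dominant} if no variable $Y_{i,a}$ occurs in it with a negative exponent, and \emph{dominant} if it is $i$-dominant for all $i$. The $i$-dominant monomials span a subring $\bH^i$.

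The variable $Y^{(d)}_{i,a}$ has weight $\omega_i$. A monomial of weight $\lambda$ has \emph{height} $\langle\rho^\vee,\lambda\rangle\in\frac12\Z$. The \emph{top} of a nonzero field is its component of largest height, and the height of the field is that of its top.
\end{defi}

\subsection{Screening operators}
The screening currents are
\begin{align*}
S_i^+(w)&=\mathsf s_i^+\exp\Big(\sum_{n\ne0}\frac{a_i[n]w^{-n}}{q^{r_in}-q^{-r_in}}\Big),&
S_i^-(w)&=\mathsf s_i^-\exp\Big(-\sum_{n\ne0}\frac{a_i[n]w^{-n}}{t^n-t^{-n}}\Big).
\end{align*}
Here $\mathsf s_i^+$ (resp.\ $\mathsf s_i^-$) identifies $\pi_0$ with the Fock space in which $\kappa_i$ is multiplied by $t^{-2}$ (resp.\ $q^{2r_i}$). The screening operator $S_i^\pm$ is the coefficient of $w^{-1}$.

\begin{defi}
Let $\bK_i\subset\bH$ be the space of fields which commute with $S_i^+$ and $S_i^-$ on $\pi_0$, and let $\bW_{q,t}(\g)=\bigcap_i\bK_i$. The algebra $\W_{q,t}(\g)$ is topologically generated by the Fourier coefficients of these fields.
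\end{defi}

We use the following standard facts \cite{FR,BP}. For $j\ne i$, the generators $\mathsf y_j$ and $y_j[n]$ commute with $S_i^\pm(w)$. So $\bK_i$ is stable under multiplication by monomials in the variables of indices $j\ne i$. The field $Y_i(z)(1+A_i(zq^{-r_i}t)^{-1})$ lies in $\bK_i$. Finally, the two compositions of $Y_i(x)$ and $S_i^-(w)$ are their normally ordered product multiplied by the two expansions of
\begin{equation}\label{ope}
g_i(w/x)=1+\frac{q^{2r_i}-1}{1-q^{r_i}w/x}.
\end{equation}

Let $T_1,\dots,T_m$ be fields of the form
\begin{equation}\label{shape}
T_k(z)=Y_{j_k}(z)(1+R_k),
\end{equation}
where $R_k$ is a polynomial without constant term in the $A_j(za)^{-1}$. By \eqref{heis}, the contraction of an $A_j$ with a $Y_k$ or an $A_k$ is a rational function. Therefore the operator composition factors as
\begin{equation}\label{fusion}
T_1(x_1)\circ\dots\circ T_m(x_m)=f(x)\,\chi(x_1,\dots,x_m).
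\end{equation}
Here $f$ is the contraction of the $Y_{j_k}(x_k)$, an invertible power series in the $x_{k+1}/x_k$. The factor $\chi$ is the sum of $\prod_kY_{j_k}(x_k)$ and of finitely many monomials of smaller height, whose coefficients are rational functions of the $x_l/x_k$.

For $b\in\Gamma^m$, put $x_k=zb_ke^{u_k}$ and expand $\chi$ in $u_1$, then in $u_2$, and so on. The coefficients of this iterated Laurent series lie in $\bH$. We call them the \emph{Laurent coefficients} of $\chi$.

\begin{lem}\label{lemfusion}
If $T_1,\dots,T_m\in\bK_i$, then all the Laurent coefficients of $\chi$ lie in $\bK_i$.
\end{lem}
\begin{proof}
Let $\Delta$ be a common denominator of the coefficients of $\chi$, chosen polynomial in the $x_{k+1}/x_k$. By \eqref{fusion}, $\Delta\chi$ commutes with $S_i^\pm$. Its matrix elements are Laurent polynomials in the $x_k$, so all its Taylor coefficients at $x_k=zb_k$ lie in $\bK_i$. Each Laurent coefficient of $\chi=\Delta^{-1}(\Delta\chi)$ is a finite linear combination of them.
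\end{proof}

\subsection{Limits}
Let $q_0$ be a root of unity and write $q=q_0e^h$. Let $\oH$ be the ring defined as $\bH$, but over $\C$ and with $a\in q_0^\Z t^\Z$. Levels, heights and the subrings $\oH^i$ are defined as before. Taylor expansion gives a weight-preserving homomorphism
$$\iota:\bH\to\oH((h)),\qquad \iota\big(Y^{(d)}_{i,q^mt^n}\big)=\sum_{s\ge0}\frac{(mh)^s}{s!}\,Y^{(d+s)}_{i,q_0^mt^n}.$$
The series $\iota(X)[Y]$ is the Laurent expansion of $X[Y]$ at $q_0$. In particular $\iota$ is injective.

\begin{defi}
A field $X$ is \emph{regular at $q_0$} if $\iota(X)\in\oH[[h]]$. Its \emph{limit} $\overline X$ is then the constant term of $\iota(X)$. We denote by $\oK_i$ and $\bW_{q_0,t}(\g)$ the sets of limits of regular elements of $\bK_i$ and $\bW_{q,t}(\g)$. The algebra $\W_{q_0,t}(\g)$ is topologically generated by the Fourier coefficients of the fields in $\bW_{q_0,t}(\g)$.
\end{defi}

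Equivalently, $X$ is regular if its expansion in the generators $\mathsf y_j$, $y_j[n]$ has no pole at $q_0$. This notion is unrelated to the regularity of monomials in \cite{As}.

\begin{lem}\label{descent}
Let $q_0=1$ and $X\in\bH$. If $\iota(X)\in\oH^i((h))$, then $X\in\bH^i$.
\end{lem}
\begin{proof}
Otherwise write $X=R/(Y_{i,a}R')$, where $R'$ is a product of variables $Y_{i,b}$ and $R\in\bH^i$ is not divisible by $Y_{i,a}$. The shift $z\mapsto zq$ corresponds to $e^{hz\partial_z}$, which preserves $\oH^i((h))$. So we may assume that $a=t^n$.

Then $\iota(R)\in Y_{i,t^n}\oH^i((h))$. Hence the rational function $R[Y]$ of $q$ vanishes for all polynomials $Y_j$ such that $Y_i(t^n)=0$ and the other $Y_j$ do not vanish at the relevant powers of $t$. By interpolation at a generic value of $q$, the variable $Y_{i,a}$ divides $R$. This is a contradiction.
\end{proof}

\section{The kernel attached to one node}\label{s3}

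In this section we fix $i\in I$ and describe $\bK_i$ and its limits.

\subsection{An expansion defined by residues}
Take all the $T_k$ in \eqref{fusion} equal to $Y_i(z)(1+A_i(zq^{-r_i}t)^{-1})$. By \eqref{heis}, the contraction of $A_i(xq^{-r_i}t)^{-1}$ with $Y_i(x')$, in either order, is $\varphi_i(x/x')$, where
$$\varphi_i(u)=\frac{(1-q^{-2r_i}u)(1-t^2u)}{(1-u)(1-q^{-2r_i}t^2u)}.$$
Its contraction with $A_i(x'q^{-r_i}t)^{-1}$ is $\varphi_i(x/x')^{-1}\varphi_i(x'/x)^{-1}$. We obtain the known formula
\begin{equation}\label{chi}
\chi(x)=\prod_{k=1}^mY_i(x_k)\sum_{J\subset\{1,\dots,m\}}\ \prod_{j\in J,\,k\notin J}\varphi_i(x_j/x_k)\prod_{j\in J}A_i(x_jq^{-r_i}t)^{-1}
\end{equation}
of \cite{BP}. The same function $\varphi_i$ gives the coefficients in \cite{As}. The expression \eqref{chi} is symmetric, so its simple poles on the diagonals cancel in pairs. The remaining poles are at $x_k=q^{-2r_i}t^2x_j$.

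Put $k_{a,d}(x)=(a\partial_a)^d(x-a)^{-1}$. Write an $i$-dominant monomial as
$$P=D\prod_{k=1}^mY^{(d_k)}_{i,a_k},$$
where $D$ has no variable of index $i$ and the levels $n_k$ of the $a_k$ are non-decreasing. Define
\begin{equation}\label{defE}
\E_i(P)=D\cdot\Res_{x_m}\cdots\Res_{x_1}\ \chi(zx_1,\dots,zx_m)\prod_kk_{a_k,d_k}(x_k)\,dx_k .
\end{equation}
Here $\Res_{x_k}$ is the sum of the residues at \emph{all} the points of $q^\Z t^{n_k}$, the later variables being generic. Only finitely many residues are nonzero. Formula \eqref{contour} below shows that the order of the factors of equal level is irrelevant. We extend $\E_i$ linearly to $\bH^i$.

\begin{prop}\label{propE}
\begin{enumerate}
\item[(a)] If $P\in\bH^i$ has weight $\lambda$, then $\E_i(P)\in\bK_i$. It is the sum of $P$ and of terms of weights $\lambda-k\alpha_i$ with $1\le k\le\langle\alpha_i^\vee,\lambda\rangle$.
\item[(b)] For each root of unity $q_0$ there is a linear map $\oE_i:\oH^i\to\oH$ which preserves tops and has the following property. The field $\E_i(P)$ is regular if and only if $P$ is regular, and its limit is then $\oE_i(\overline P)$.
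\end{enumerate}
\end{prop}
\begin{proof}
(a) The iterated residue is a linear combination of Laurent coefficients of $\chi$, so Lemma~\ref{lemfusion} applies. The subset $J=\emptyset$ contributes $P$. A subset $J$ contributes in weight $\lambda-|J|\alpha_i$, and $m=\langle\alpha_i^\vee,\lambda\rangle$.

(b) For the finitely many levels involved, choose small radii $\rho_n$, strictly increasing with $n$. Let $\mathcal C_n$ be the union of the circles $|x/(\zeta t^n)-1|=\rho_n$, $\zeta\in q_0^\Z$. For $q$ close to $q_0$ we have
\begin{equation}\label{contour}
\E_i(P)[Y]=D[Y]\oint_{\mathcal C_{n_m}}\!\!\cdots\oint_{\mathcal C_{n_1}}\chi(x)\prod_kk_{a_k,d_k}(x_k)\frac{dx_k}{2\pi\mathrm i}.
\end{equation}
Indeed, a pole $x_k=q^{-2r_i}t^2x_j$ comes near the contours only if $n_k=n_j+2$. As a pole in $x_j$ it then lies outside $\mathcal C_{n_j}$, because $\rho_{n_j}<\rho_{n_k}$. Integrating in the order $x_1,x_2,\dots$ therefore gives \eqref{defE}.

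On the contours the integrand is holomorphic in $h$. Write $\chi=\sum_sh^s\chi_s$. Each $\chi_s$ is symmetric, so the integral \eqref{contour} with $\chi_s$ in place of $\chi$ and with $a_k\in q_0^\Z t^\Z$ defines a linear map $\E_{i,s}:\oH^i\to\oH$. The expansion of $k_{a,d}$ in $h$ has the same form as $\iota(Y^{(d)}_{i,a})$. Hence, for all $P\in\bH^i$,
$$\iota(\E_i(P))=\sum_{s\ge0}h^s\,\E_{i,s}(\iota(P)).$$
Put $\oE_i=\E_{i,0}$. As in (a), it preserves tops, and so it is injective. Thus $\iota(P)$ and $\iota(\E_i(P))$ have the same order in $h$, and (b) follows.
\end{proof}

\begin{example}
If $r_i=1$, then $\E_i(Y_i(z)Y_i(zq^{-2}))$ has three terms. The middle coefficient is
$$\varphi_i(q^{-2})=\frac{(1+q^{-2})(1-q^{-2}t^2)}{1-q^{-4}t^2}.$$
It tends to $2$ at $q=1$ and to $0$ at $q^2=-1$.
\end{example}

\subsection{The classical screening operator}
Let $q_0=1$. Then $\varphi_i$ becomes $1$, so $\oE_i$ is the homomorphism of differential rings which fixes the $Y_j$, $j\ne i$, and sends $Y_i(x)$ to
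$$G_i(x)=Y_i(x)\big(1+A_i(xt)^{-1}\big)=Y_i(x)+Y_i(xt^2)^{-1}\prod_{j\ne i}Y_j(xt)^{-C_{ji}}.$$
We view elements of $\oH$ as functions of the jets of the $Y_j$ at the points $t^n$. We call such a function \emph{$i$-invariant} if it is annihilated by all the variations
\begin{equation}\label{variation}
\delta Y_j(x)=\delta_{ij}\,Y_i(x)\Sigma(x),\qquad\text{where}\quad\Sigma(xt^2)=A_i(xt)\Sigma(x).
\end{equation}
The jets of $\Sigma$ at two consecutive powers of $t$ are arbitrary, and they determine the others. The jets of $G_i$ are $i$-invariant.

\begin{lem}\label{classical}
For $q_0=1$, both $\oK_i$ and the ring of $i$-invariant elements are equal to $\oE_i(\oH^i)$.
\end{lem}
\begin{proof}
By Proposition~\ref{propE}, $\oE_i(\oH^i)\subset\oK_i$. We prove the two other inclusions.

\emph{Limits are $i$-invariant.} Let $X\in\bK_i$ be regular. Let the $Q_j$ be exponentials of polynomials vanishing at $0$. Apply $[X(z),S_i^-]$ to $v_0$ and specialize the $y_j[-n]$ so that $Y_j(x)=\kappa_jQ_j(xt)/Q_j(xt^{-1})$. The current $wS_i^-(w)$ then becomes an entire function $\Sigma(w)$ which depends holomorphically on $q$. At $q=1$ it is
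$$\Sigma(w)=w\,Q_i(wt)\,Q_i(wt^{-1})\prod_{j\neq i}Q_j(w)^{C_{ji}},$$
and it satisfies the difference equation in \eqref{variation}.

Let $Y^w$ be obtained from $Y$ by replacing $Y_i(x)$ by $g_i(w/x)Y_i(x)$. Wick's theorem expresses the commutator as a sum of residues, and for $q$ near $1$ we get
$$\oint\big(X[Y^w]-X[Y]\big)\,\Sigma(w)\frac{dw}{2\pi\mathrm iw}=0 .$$
The contour consists of fixed small circles around the relevant points $t^n$. The subtracted term has integral zero. Now $g_i(w/x)=1+2r_ih/(1-w/x)+O(h^2)$, and the residue of $\Sigma(w)(1-w/x)^{-1}dw/w$ at $w=x$ is $-\Sigma(x)$. So the coefficient of $h$ is $-2r_i$ times the variation \eqref{variation} of $\overline X$.

It remains to see that enough jets occur. Once the jets of the $Y_j$ are prescribed, those of the $Q_j$ at $1$ and $t$ are still free. The jets of $\Sigma$ at $1$ and $t$ are, up to factors not involving this choice for $Q_i$, the squares of those of $Q_i$ at $t$ and $1$. They can thus be arbitrary invertible jets. Hence $\overline X$ is $i$-invariant.

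\emph{Invariants lie in $\oE_i(\oH^i)$.} Let $X$ be $i$-invariant, and suppose that it involves $Y_i$ only at the points $t^n$, $a\le n\le b+1$. Use as birational coordinates the jets of the other $Y_j$, those of $G_i$ at $t^n$ for $a\le n<b$, and those of $Y_i$ at $t^b$ and $t^{b+1}$. The variations \eqref{variation} fix the first two families and move the last one arbitrarily. So $X=R/R'$ with $R,R'$ coprime in the factorial ring generated by the first two families and the inverses of the other $Y_j$.

Every value of the first two families is attained. Indeed, $Y_i(t^n)$ is then an invertible fractional linear function of $Y_i(t^{n+2})$, so generic values at $t^b$ and $t^{b+1}$ make all the $Y_i(t^n)$ finite and nonzero. As $X$ is a regular function, $R$ vanishes wherever $R'$ does. Hence $R'$ is a unit.
\end{proof}

\subsection{Description of the kernel}

\begin{prop}\label{propK}
We have $\bK_i=\E_i(\bH^i)$, and $\oK_i=\oE_i(\oH^i)$ at every root of unity. In particular, the top of a nonzero element of $\bK_i$ or $\oK_i$ consists of $i$-dominant monomials.
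\end{prop}
\begin{proof}
Let $X\in\bK_i$ have height $\nu$. We may assume that it is regular at $q_0=1$, and we view $\oH$ as a subring of $\bH$. By Lemma~\ref{classical}, $\overline X=\oE_i(P_0)$ with $P_0\in\oH^i$ of height at most $\nu$. Then $(X-\E_i(P_0))/(q-1)$ is a regular element of $\bK_i$ of height at most $\nu$. Iterating, we find $P_k\in\oH^i$ of height at most $\nu$ such that, for every $s$,
$$\iota(X)\equiv\sum_{k<s}(e^h-1)^k\,\iota(\E_i(P_k))\pmod{h^s}.$$
The components of height $\nu$ of $\E_i(P_k)$ and $P_k$ coincide. By Lemma~\ref{descent}, the top $P$ of $X$ lies in $\bH^i$.

Replace $X$ by $X-\E_i(P)$ and repeat. By Proposition~\ref{propE}(a), all the weights stay in any bounded $s_i$-stable convex set containing those of $X$. The height decreases, so the process ends and $X\in\E_i(\bH^i)$. The statement on limits now follows from Proposition~\ref{propE}(b).
\end{proof}

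\section{Construction of fields and specialization}\label{s4}

In this section we glue the expansions $\E_i$ together and pass to the limit.

\subsection{The input from rank two}
We use the following result. If $\g$ is simple of rank two, then for each node $j$ there is a field of the form \eqref{shape} in $\bW_{q,t}(\g)$ with top $Y_j(z)$; see \cite[Appendix A]{BP} and \cite[Theorems A and B]{As}. Its coefficients are products of factors $(1-\gamma)^{\pm1}$ with $\gamma\in\Gamma\setminus\{1\}$, so they lie in $\F$.

The commutation of these fields with the screening operators is proved in \cite{As} by cancelling residues in pairs. This uses only the contractions of $Y_i$ with $S_i^\pm$ and the difference equations expressing a shift of $S_i^\pm$ through $A_i$. These are unchanged when the two nodes lie in a larger diagram, up to replacing $q$ by $q^r$ for two long nodes. So for any $\g$ and any adjacent $i,j$, the same formulas, read with the currents $A_i,A_j$ of $\g$, give two fields in $\bK_i\cap\bK_j$ with tops $Y_i(z)$ and $Y_j(z)$. For non-adjacent $i,j$ the two-term fields of Section~\ref{s2} have this property.

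\begin{lem}\label{ranktwo}
Let $i\ne j$. Every monomial which is $i$-dominant and $j$-dominant is the top of an element of $\bK_i\cap\bK_j$.
\end{lem}
\begin{proof}
Write it as $D\prod_kY^{(d_k)}_{j_k,a_k}$, with $j_k\in\{i,j\}$ and $D$ free of these two indices. Form $\chi$ from the fields above with tops $Y_{j_k}$. Take its Laurent coefficient of $\prod_ku_k^{d_k}/d_k!$ at the point $(a_k)$, multiply by $D$, and apply Lemma~\ref{lemfusion}.
\end{proof}

\subsection{Description of the algorithm}
Let $P$ be a dominant monomial. The \emph{depth} of a monomial is the height of $P$ minus its own height, and $X_n$ denotes the component of depth $n$ of a field $X$. We construct $T_0,T_1,\dots$ together with auxiliary fields $X^i\in\bK_i$.

\begin{itemize}
\item \textbf{Step $0$.} Put $T_0=P$ and $X^i=\E_i(P)$.
\item \textbf{Step $n\geq1$.} Let $P'$ be a monomial of depth $n$. If it is dominant, its coefficient in $T_n$ is $0$. Otherwise choose $i$ such that $P'$ is not $i$-dominant, and give it the coefficient which it has in $X^i$. Once $T_n$ is defined, replace each $X^i$ by $X^i+\E_i(T_n-X^i_n)$.
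\end{itemize}

We put $T(P)=\sum_nT_n$.

\subsection{Well-definedness of the algorithm}

\begin{prop}\label{algo}
The coefficients do not depend on the choices of $i$, and the sum $T(P)$ is finite. It belongs to $\bW_{q,t}(\g)$ and has top $P$.
\end{prop}
\begin{proof}
We prove by induction that, before step $n$, each $X^i$ agrees with $\sum_{k<n}T_k$ in depths less than $n$, and that for $i\neq j$ there is $X^{ij}\in\bK_i\cap\bK_j$ with the same property. For $n=1$ this is Lemma~\ref{ranktwo}.

The field $X^{ij}-X^i\in\bK_i$ has no term of depth less than $n$. By Proposition~\ref{propK}, its component of depth $n$ lies in $\bH^i$. So a monomial of depth $n$ which is neither $i$-dominant nor $j$-dominant has the same coefficient in $X^i$, $X^{ij}$ and $X^j$. Hence $T_n$ is well defined and $T_n-X^i_n\in\bH^i$ for all $i$, which justifies the update of $X^i$. It also follows that $T_n-X^{ij}_n\in\bH^i\cap\bH^j$, so Lemma~\ref{ranktwo} allows us to update $X^{ij}$.

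Let $\Omega$ be the convex hull of the Weyl group orbit of the weight of $P$. Every monomial of $T_n$ occurs in some $X^i$. By Proposition~\ref{propE}(a) and induction, all the weights of the $T_n$ and of the $X^i$ lie in $\Omega$. The depth is bounded on $\Omega$. So $T(P)$ is finite, and after finitely many steps it equals $X^i$ for every $i$.
\end{proof}

\subsection{The specialization theorem}

\begin{theorem}\label{thmflat}
For every root of unity $q_0$,
$$\bW_{q_0,t}(\g)=\bigcap_{i\in I}\oK_i=\bigcap_{i\in I}\oE_i(\oH^i).$$
\end{theorem}
\begin{proof}
The second equality is Proposition~\ref{propK}, and $\bW_{q_0,t}(\g)\subset\bigcap_i\oK_i$ by definition. We show by induction on $\nu\in\frac12\Z$ that any $V\in\bigcap_i\oK_i$ of height at most $\nu$ is the limit of a regular element of $\bW_{q,t}(\g)$ of height at most $\nu$.

The top of $V$ consists of dominant monomials, so $V=0$ if $\nu<0$. In general, lift its component of height $\nu$, monomial by monomial, to a $\C$-linear combination $P$ of dominant monomials of $\bH$. Proposition~\ref{algo} gives $X\in\bW_{q,t}(\g)$ such that $X-P$ has height less than $\nu$.

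Suppose that $\iota(X)$ has a pole of order $k>0$. The limit of $(q-q_0)^kX$ lies in $\bigcap_i\oK_i$ and has height less than $\nu$. By induction it is the limit of a regular $X'\in\bW_{q,t}(\g)$ of height less than $\nu$. Replacing $X$ by $X-(q-q_0)^{-k}X'$ lowers the order of the pole and keeps the component $P$. We may thus assume that $X$ is regular. Then $V-\overline X$ has height less than $\nu$, and the induction hypothesis applies to it.
\end{proof}

For the generators, no correction is needed.

\begin{cor}\label{correg}
Let $P$ be a product of variables $Y_{j,a}$ of level $0$. Then $T(P)$ is regular at every root of unity $q_0$. Its limit is the unique element of $\bW_{q_0,t}(\g)$ whose dominant part is $\overline P$.
\end{cor}
\begin{proof}
Grade $\bH$ and $\oH$ by recording, for each $(j,n)$, the total degree in the variables of index $j$ and level $n$. The map $\iota$ preserves this grading. Let $\alpha_{j,n}$ be the degree of $A_j(zt^n)$.

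By \eqref{defE} and induction on the steps, all the variables of $T(P)$ have level at least $0$. Moreover, every monomial of $T(P)-P$ has degree $\deg P$ minus a nonempty sum of $\alpha_{j,n}$ with $n\ge1$. Choose a summand $\alpha_{j,n}$ with $n$ maximal. The degree at $(j,n+1)$ is then negative. So no coefficient of $\iota(T(P)-P)$ contains a dominant monomial.

By Proposition~\ref{propK}, an element of $\bigcap_i\oK_i$ without dominant monomials is zero. This excludes a leading polar coefficient of $\iota(T(P))$, and it also gives uniqueness.
\end{proof}

\section{The limit $q\to1$: the difference Drinfeld--Sokolov reduction}\label{s5}

In this section $q_0=1$ and $p=t^2$. Dividing \eqref{heis} by $2h$ gives the Poisson bracket
\begin{equation}\label{pb}
\{y_i[n],y_j[m]\}=(t^n-t^{-n})M_{ij}(1,t^n)\,\delta_{n,-m},
\end{equation}
for which the $\mathsf y_i$ are central.

\subsection{The reduction and the Miura transformation}
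We recall the construction of \cite{FRS,SS}. Let $G$ be the simply connected group with Lie algebra $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$. Let $N$, $H$, $B$, $B_-$ be the usual subgroups, and $\phi_i:SL_2\to G$ the root homomorphisms. Put
$$e_i(a)=\phi_i\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad \dot s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
$$\Lambda_i(y)=\phi_i\begin{pmatrix}y&0\\1&y^{-1}\end{pmatrix}=e_i(y)\,\dot s_i\,e_i(y^{-1}).$$
Let $c=s_1\cdots s_\ell$ and $\sO=N\dot s_1\cdots\dot s_\ell N$. The numbering of $I$ is arbitrary, so $c$ is any Coxeter element. The variety $\sO$ is an affine space, and $N((z))$ acts on $\sO((z))$ by \eqref{gauge}.

A \emph{density} is a polynomial in the expressions $(z\partial_z)^df(L(zt^n))$, with $f\in\C[\sO]$ and $n\in\Z$. Let $\mathbf D$ be the ring of gauge invariant densities. The algebra $\W^p(\g)$ is topologically generated by their Fourier coefficients. Allowing odd $n$ does not change this algebra, because $\mathbf D$ is the tensor product of its subrings with $n$ even and with $n$ odd.

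The map
$$y=(y_1,\dots,y_\ell)\longmapsto\Lambda(y)=\Lambda_1(y_1)\cdots\Lambda_\ell(y_\ell)$$
is an isomorphism from $(\C^\times)^\ell$ onto the transversal intersection $B_-\cap\sO$. Indeed, the letters of $c$ are distinct, so the decomposition of \cite{De} shows that $B_-\cap BcB$ consists of the elements $\Lambda(y)h'$ with $h'\in H$. Such an element lies in $\sO$ only for $h'=1$. The inverse map evaluates the $\omega_i$ on the diagonal part.

Choose integers $\xi_i$ such that $\xi_i=\xi_j+1$ whenever $i<j$ are adjacent. The \emph{Miura transformation} $\mu:\mathbf D\to\oH$ is the substitution
\begin{equation}\label{miura}
L(z)=\Lambda(y(z)),\qquad y_i(z)=Y_i(zt^{\xi_i}).
\end{equation}

The next statement is the classical half of the comparison. Without derivatives we claim no novelty for it; see \cite{FL,Z}. We give a direct proof which includes derivatives.

\begin{prop}\label{propmiura}
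The map $\mu$ is injective, with image $\bigcap_i\oK_i$.
\end{prop}
\begin{proof}
\emph{Step 1: screenings are gauge transformations.} For $j\neq i$ we have $\Lambda_j(y)e_i(a)=e_i(y^{C_{ji}}a)\Lambda_j(y)$. The gauge transformation by $e_i(\eta(z))$ therefore replaces the factor $\Lambda_i(y_i)$ of $\Lambda(y)$ by $e_i(y_i+a)\,\dot s_i\,e_i(y_i^{-1}-b)$, where
$$a=\eta(pz)\prod_{j<i}y_j(z)^{-C_{ji}},\qquad b=\eta(z)\prod_{j>i}y_j(z)^{C_{ji}}.$$
To first order in $\eta$, the result lies in $B_-$ if and only if $a/y_i=y_ib$. Call this common value $\Sigma(zt^{\xi_i})$; it equals $\delta y_i/y_i$. Eliminating $\eta$, the condition becomes
$$\frac{\Sigma(zt^{\xi_i+2})}{\Sigma(zt^{\xi_i})}=y_i(z)\,y_i(pz)\prod_{j<i}y_j(z)^{C_{ji}}\prod_{j>i}y_j(pz)^{C_{ji}}=A_i(zt^{\xi_i+1}).$$
So the infinitesimal gauge transformations along $e_i$ which preserve the form \eqref{miura} are exactly the variations \eqref{variation}. The computation holds equally for jets. By Lemma~\ref{classical}, $\mu(\mathbf D)\subset\bigcap_i\oK_i$.

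\emph{Step 2: injectivity.} Fix a bound $k$ on the order of the derivatives, and let $\sR=\C[\varepsilon]/(\varepsilon^{k+1})$. After a shift of $z$, a density is a regular function of the jets $L_n\in\sO(\sR)$ of $L$ at $t^n$, for $0\le n\le n_0$. By interpolation, it is gauge invariant if and only if it is invariant under $L_n\mapsto g_{n+2}L_ng_n^{-1}$ for all $g_n\in N(\sR)$.

For $f_0,f_1\in G(\sR)$, define $f_{n+2}=L_nf_n$. Let $\mathcal U$ be the open set of those $(L,f_0,f_1)$ for which we can write
$$f_n=g_n^{-1}b_n,\qquad g_n\in N(\sR),\quad b_n\in B_-(\sR)\qquad(0\le n\le n_0+2).$$
It projects onto the whole space of sequences $L$. On $\mathcal U$ we have
$$g_{n+2}L_ng_n^{-1}=b_{n+2}b_n^{-1}\in(B_-\cap\sO)(\sR),$$
so this element is $\Lambda(y^{(n)})$ for a regular function $y^{(n)}$ on $\mathcal U$. Every sequence is thus gauge equivalent to one of Miura form, and $\mu$ is injective.

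\emph{Step 3: surjectivity.} Let $X\in\bigcap_i\oK_i$, with $k$ and $n_0$ large enough. Evaluating $X$ on the $y^{(n)}$ gives a regular function $\widetilde X$ on $\mathcal U$. It is invariant under gauge transformations, which act on the $f_n$ on the left. It is also invariant under right multiplication of $f_0$ and $f_1$ by $B_-(\sR)$.

Let $E_i$ be the tangent vector to $e_i$. We claim that the right action of $\sR E_i$ on $f_0$ or $f_1$ annihilates $\widetilde X$. By gauge invariance, it is enough to check this at a point where all $f_n\in B_-(\sR)$. Since $\Ad_{f_n}(\sR E_i)\subset\sR E_i+\mathfrak b_-(\sR)$, each $g_n$ then varies along $\sR E_i$. By Step 1, the $y^{(n)}$ undergo a variation \eqref{variation}, and this annihilates $X$ by Lemma~\ref{classical}.

The spaces $\sR E_i$ and $\mathfrak b_-(\sR)$ generate $\g(\sR)$, and $G(\sR)$ is connected. So $\widetilde X$ does not depend on $f_0,f_1$. Near any given $L$ we may take $f_0,f_1$ constant, hence $\widetilde X$ is a regular function of $L$. It is an invariant density. Taking $f_0=f_1=1$ at a sequence of Miura form gives $\mu(\widetilde X)=X$.
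\end{proof}

\subsection{The Poisson brackets}
Let $\tau X(z)=X(pz)$, and let $\langle\cdot,\cdot\rangle$ be the constant term of the invariant form on $\g((z))$. For a functional $\Phi$ on $G((z))$, define $U_\Phi$ and $V_\Phi$ at a point $L$ by
$$\tfrac{d}{ds}\Phi(e^{s\tau X}L)\big|_{s=0}=\langle U_\Phi,X\rangle,\qquad \tfrac{d}{ds}\Phi(Le^{sX})\big|_{s=0}=\langle V_\Phi,X\rangle .$$
Thus $\tau U_\Phi=\Ad_LV_\Phi$. Up to an overall constant, the bracket used in \cite{FRS,SS} is
\begin{equation}\label{sts}
\{\Phi,\Psi\}=\big\langle\tfrac12(U_\Phi+V_\Phi)+\mathsf r(U_\Phi-V_\Phi),\ U_\Psi-V_\Psi\big\rangle .
\end{equation}
The operator $\mathsf r$ acts by opposite scalars $\pm\frac12$ on $\mathfrak n((z))$ and $\mathfrak n_-((z))$. On $\mathfrak h((z))$ it acts by $\frac12(1+\theta)(1-\theta)^{-1}$, where $\theta=\tau^{-1}c$.

This choice of $\theta$ is the one which makes the reduction well defined. If $\Psi$ is gauge invariant on $\sO((z))$, then $U_\Psi-V_\Psi\in\mathfrak b((z))$ there. If $\Phi$ vanishes on $\sO((z))$, then $U_\Phi,V_\Phi\in\mathfrak b((z))$, and their Cartan parts are related by $\theta$. In that case \eqref{sts} vanishes. So the bracket on $\W^p(\g)$ can be computed from \eqref{sts} with any extensions of the differentials.

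A formula for the induced bracket on $H((z))$ goes back to \cite{SS}. We derive it in our conventions and compare it with \eqref{pb}.

\begin{prop}\label{proppoisson}
The Miura transformation takes the bracket \eqref{sts} to the bracket \eqref{pb}.
\end{prop}
\begin{proof}
Let $L=\Lambda(y)$, let $\Phi$ be invariant, and let $X_\Phi\in\mathfrak h((z))$ be the logarithmic gradient of $\Phi\circ\Lambda$. We extend $d\Phi$ so that along $B_-$ it is pulled back from the diagonal part. This is possible because $B_-$ and $\sO$ are transversal and the two prescriptions agree on their intersection.

Then $V_\Phi$ and $U_\Phi$ lie in $\mathfrak b_-((z))$, with Cartan parts $X_\Phi$ and $\tau^{-1}X_\Phi$. Their difference also lies in $\mathfrak b((z))$, so $U_\Phi-V_\Phi=(\tau^{-1}-1)X_\Phi$. Substituting in \eqref{sts} and using
$$\tfrac12(\tau^{-1}+1)+\tfrac12\,\frac{1+\theta}{1-\theta}\,(\tau^{-1}-1)=\frac{1-c}{\tau-c},$$
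we obtain
\begin{equation}\label{cartanbr}
\{\Phi,\Psi\}=\Big\langle\frac{(\tau-1)(1-c)}{\tau-c}\,X_\Phi,\ X_\Psi\Big\rangle .
\end{equation}

Put $\beta_j=s_1\cdots s_{j-1}\alpha_j$. By telescoping,
$$(1-c)\lambda=\sum_j\langle\alpha_j^\vee,\lambda\rangle\beta_j,\qquad \alpha_i=\beta_i+\sum_{j<i}C_{ji}\beta_j .$$
It follows that
\begin{align*}
(p^n-c)\alpha_i&=(p^n+1)\beta_i+p^n\sum_{j<i}C_{ji}\beta_j+\sum_{j>i}C_{ji}\beta_j\\
&=\sum_jt^{n(1+\xi_j-\xi_i)}C_{ji}(1,t^n)\,\beta_j .
\end{align*}
We invert this relation and use $(1-c)\omega_i=\beta_i$ to get
$$\Big(\frac{1-c}{p^n-c}\,\omega_i,\ \omega_j\Big)=t^{n(\xi_j-\xi_i-1)}M_{ji}(1,t^n).$$
By \eqref{miura}, the gradient of $y_i[n]$ is $t^{n\xi_i}\omega_iz^n$. So \eqref{cartanbr} gives
$$\{y_i[n],y_j[m]\}=(t^{2n}-1)\,t^{-n}M_{ij}(1,t^n)\,\delta_{n,-m},$$
and the zero modes are central. This is \eqref{pb}.
\end{proof}

\subsection{Proof of Conjecture A}

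\begin{theorem}\label{thmDS}
For every simple $\g$, the Miura transformation is an isomorphism $\mathbf D\simeq\bW_{1,t}(\g)$. This ring is freely generated by the $t$-shifts and the derivatives of the limits $F_i(z)$ of the fields $T(Y_i(z))$, $i\in I$. The induced map $\W^{t^2}(\g)\to\W_{1,t}(\g)$ is an isomorphism of Poisson algebras.
\end{theorem}
\begin{proof}
The first statement combines Theorem~\ref{thmflat} and Proposition~\ref{propmiura}. The limits $F_i$ exist by Corollary~\ref{correg}. Taking tops is a bijection from the monomials in the $(z\partial_z)^dF_i(zt^n)$ onto the dominant monomials of $\oH$. So these monomials are linearly independent. They span $\bW_{1,t}(\g)$ by Proposition~\ref{propK} and induction on the height.

Thus $\mu$ matches the topological generators of $\W^{t^2}(\g)$ and $\W_{1,t}(\g)$. The Fourier coefficients of the $F_i$ satisfy no relation, because their tops are the independent coefficients of the series $Y_i(z)$. The brackets agree by Proposition~\ref{proppoisson}.
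\end{proof}

\begin{rem}\label{step}
Formula \eqref{cartanbr} holds for any step $p$ which is not a root of unity. On the modes of degrees $\pm n$, its determinant is a nonzero constant times $(p^n-1)^\ell/\det(p^n-c)$. This is unaffected by shifting the arguments of the $Y_i$. For $p=t^k$ with $k>0$, it is a rational function of $t^n$ whose zeros are the $k$-th roots of unity. So the brackets can agree only for $k=2$.
\end{rem}

\section{The limit $q\to\epsilon$: the twisted $t$-characters}\label{s6}

In this section $r>1$ and $q_0=\epsilon$. Let $\Theta_i$ be the group generated by $\epsilon^{2r_i}$. It is trivial for long $i$, and it is the group of $r$-th roots of unity for short $i$.

\subsection{The commutative part}
At $q=\epsilon$, the center of the Heisenberg algebra is generated by the $\mathsf y_i$ and by the $y_i[n]$ with $n$ divisible by $|\Theta_i|$. By definition, $\W'_t(\g)$ is the intersection of $\W_{\epsilon,t}(\g)$ with this center \cite[Section 4.4]{FR}. Let $\bH'\subset\oH$ be the ring of fields which involve only these modes. The ring of fields in Theorem B is
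$$\bW'_t(\g)=\bW_{\epsilon,t}(\g)\cap\bH'.$$

The Dynkin diagram is a tree, so we can choose $b_i\in\epsilon^\Z$ such that, for adjacent $i,j$, we have $b_j=-b_i$ if both are long, and $b_j/b_i\in\epsilon^{1+2\Z}$ otherwise. Put
$$Z_i(x)=\prod_{\zeta\in\Theta_i}Y_i(\zeta b_ix).$$
A field lies in $\bH'$ if and only if it is unchanged by $Y_i\mapsto e^fY_i$ for all $i$ and all Laurent polynomials $f$ with $\sum_{\zeta\in\Theta_i}f(\zeta x)=0$. By interpolation, $\bH'$ is generated by the $Z_i(za)^{\pm1}$, $a\in\epsilon^\Z t^\Z$, and their derivatives.

Our choice of the $b_i$ gives $\prod_{\zeta\in\Theta_i}A_i(\zeta b_i\epsilon^{-r_i}x)=B_i(x)$, where
$$B_i(x)=Z_i(xt)\,Z_i(xt^{-1})\prod_{j:\,C_{ji}<0}\ \prod_{\zeta}Z_j(\zeta x)^{-1}.$$
In the last product, $\zeta$ runs over the $r$-th roots of unity if $i$ is short and $j$ is long, and $\zeta=1$ otherwise.

These are the root monomials of ${}^L\widehat\g$. For short $i$, the variable $Z_i(za)$ depends only on $a^r$ and is usually denoted by $Z_{i,a^r}$. Let $\mathcal R$ be the Grothendieck ring of the finite-dimensional $U_t({}^L\widehat\g)$-modules of type $1$ whose twisted $t$-characters involve only parameters $a\in\epsilon^\Z t^\Z$. We use the following results of Hernandez \cite{H2}; see also \cite{FH}. The twisted $t$-character $\chi_t$ is a ring isomorphism from $\mathcal R$ onto
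\begin{equation}\label{hern}
\bigcap_{i\in I}\Z\big[Z_j(za)^{\pm1},\ Z_i(za)\big(1+B_i(zat)^{-1}\big)\big]_{j\ne i,\ a\in\epsilon^\Z t^\Z}.
\end{equation}
The character $\chi_{i,a}$ of a fundamental module is the sum of $Z_i(za)$ and of non-dominant monomials of smaller height.

\subsection{Proof of Theorem B}

\begin{lem}\label{frob}
The ring $\oH^i\cap\bH'$ is generated by the $Z_j(za)^{\pm1}$ with $j\ne i$, the $Z_i(za)$, and their derivatives. On this ring, $\oE_i$ is the homomorphism of differential rings which fixes the $Z_j$, $j\ne i$, and sends $Z_i(x)$ to $Z_i(x)(1+B_i(xt)^{-1})$.
\end{lem}
\begin{proof}
For the first statement, set the jets of $Y_i$ equal to the constant $1$ at all the points but one of each $\Theta_i$-orbit. The jet of $Z_i$ becomes that of $Y_i$ at the remaining point. So a negative power of $Z_i(za)$ cannot occur in an element of $\oH^i$.

For the second, consider \eqref{chi} at $q=\epsilon$. Let some of the variables form a full orbit $\Theta_ib_ix$, and let the others, denoted by $x'$, be generic. If $J$ meets the orbit without containing it, there are $j\in J$ and $k\notin J$ with $x_j/x_k=\epsilon^{2r_i}\ne1$. This is a zero of $\varphi_i$, so the term vanishes. For the other $J$, the factors linking the orbit to $x'$ disappear, since $\prod_{\zeta\in\Theta_i}\varphi_i(\zeta u)=1$. Therefore
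\begin{equation}\label{factor}
\chi(\Theta_ib_ix,\ x')=Z_i(x)\big(1+B_i(xt)^{-1}\big)\,\chi(x').
\end{equation}

Now evaluate \eqref{contour} on a product of derivatives of the $Z_i(za)$. Inside the contours, $\chi$ is holomorphic in the variables of lowest level. Integrating over them amounts to restricting them to full orbits and differentiating with respect to the positions of these orbits. By \eqref{factor}, this produces the required factors, multiplied by $\chi$ in the remaining variables. We conclude by induction on the number of levels.
\end{proof}

\begin{theorem}\label{thmtw}
The space $\bW'_t(\g)$ is the polynomial ring in the distinct characters $\chi_{i,a}$ and their derivatives. Its subring of fields without derivatives is $\C\otimes\chi_t(\mathcal R)$. Up to a shift of $z$, the character $\chi_{i,a}$ is the limit of $T(Y_i(z))$ if $i$ is long, and of $T\big(Y_i(z)Y_i(zq^2)\cdots Y_i(zq^{2r-2})\big)$ if $i$ is short.
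\end{theorem}
\begin{proof}
By \eqref{hern} and Lemma~\ref{frob}, every polynomial in the $\chi_{j,a}$ and their derivatives lies in $\oE_i(\oH^i)$ for all $i$. By Theorem~\ref{thmflat}, it lies in $\bW'_t(\g)$.

Conversely, let $X\in\bW'_t(\g)$ be nonzero. By Proposition~\ref{propK} and Lemma~\ref{frob}, its top is a polynomial in the $Z_j(za)$ and their derivatives. Subtracting the same polynomial in the $\chi_{j,a}$ lowers the height. The height of a nonzero element is non-negative, so this process ends. If $X$ has no derivatives, none are introduced. The generators are algebraically independent because their tops are.

The last statement is Corollary~\ref{correg}, since $\chi_{i,a}$ has a single dominant monomial.
\end{proof}

\section{Concluding remarks and perspectives}\label{s7}

Theorem~\ref{thmtw} establishes the prediction at $q=\epsilon$ in the form given in \cite{FH}. The original Conjecture 4 of \cite{FR} asks for more, namely a Poisson isomorphism between $\W'_t(\g)$ and the center of $U_t({}^L\widehat\g)$ at the critical level. We do not prove this. Our result determines the $W$-algebra side of the comparison, and what remains is to describe that center by twisted characters.

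Theorem~\ref{thmDS} shows that $\W_{q,t}(\g)$ quantizes the difference Drinfeld--Sokolov reduction in every type. Sevostyanov \cite{Se} defined a quantization by reducing the quantum affine algebra itself. It would be interesting to compare the two algebras for general $\g$.

Finally, we used throughout that $t$ is not a root of unity, since this is what separates the levels. The case where both parameters are roots of unity needs a different argument.

\end{document}
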